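\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vto}{\xrightarrow{\scriptscriptstyle\sX}}

\begin{document}

\title{A short proof of the characterisation of regular variation on
  topological spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Regular variation of a measure can be defined by means of a
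  normalising function, a reference set, or a normalising sequence.
  Basrak, Milin\v{c}evi\'c and Molchanov compared these definitions on
  topological spaces with a scaling and an ideal of bounded sets. We
  give a short, self-contained proof of their characterisation theorem.

  The main step, from a sequence to a continuous parameter, consists in
  placing a test function between its minimum and its maximum over a
  short piece of an orbit. No Portmanteau theorem,
  convergence-determining class or tightness argument is needed. Three
  assumptions previously made for this step can be dropped: a separation
  axiom, tau-additivity of the limit, and generation of the ideal by a
  single modulus. The same bounds prove the polar criterion for regular
  variation on arbitrary topological spaces.
\end{abstract}

\section{Preface}

\textit{Regular variation of measures.}
A measure $\nu$ is regularly varying if its images $\nu_t$ under scaling
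by $t^{-1}$ have a non-trivial limit after normalisation. One may
multiply $\nu_t$ by a function $g(t)$, divide it by the mass that it
gives to a reference set, or consider only a sequence $n\nu_{a_n}$. On
Polish spaces, these definitions were compared by H.~Hult and F.~Lindskog
\cite[Theorem~3.1]{HL}, and later in \cite[Theorem~3.1]{LRR},
\cite[Theorem~B.2.2]{KS} and \cite{BHS}. The monograph \cite{BMM} by
B.~Basrak, N.~Milin\v{c}evi\'c and I.~Molchanov builds the theory on
general topological spaces. Among its many results, we take as the main
one the theorem that characterises regular variation in that generality,
\cite[Theorem~3.2.7]{BMM}.

\smallskip

\textit{Role of topology.}
The difficult implication leads from the sequence to the continuous
parameter. For a set that shrinks under upscaling, monotonicity fills the
gap between $a_n$ and $a_{n+1}$. It then remains to pass from such
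special sets to vague convergence. In \cite{KS}, the Prokhorov theorem is
used for this purpose. The authors of \cite{BMM} first establish a
Portmanteau theorem for Baire measures (Theorem~3.1.9 there). They then
cover open sets by polar sectors (Lemma~2.2.6) and show that sectors
which are continuity sets determine convergence (Theorem~3.1.11). This
route requires a completely Hausdorff space, a tau-additive limit and an
ideal generated by one modulus.

\smallskip

\textit{Envelopes along orbits.}
The passage through sets can be omitted. If $a_n\leq t<a_{n+1}$, then
$\nu_t$ is obtained from $\nu_{a_n}$ by scaling with a factor close to
one. Hence,
\begin{displaymath}
  \nu_{a_n}(f^-)\leq \nu_t(f)\leq \nu_{a_n}(f^+),
\end{displaymath}
where $f^-(x)$ and $f^+(x)$ are the extreme values of a test function $f$
on a short piece of the orbit of $x$. These envelopes are test functions
themselves, so the hypothesis applies to them directly. The only
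topological fact involved is the compactness of a real interval.

The other ingredients are classical. The use of Cauchy's equation and the
interpolation of monotone functions between $a_n$ and $a_{n+1}$ can be
found in \cite[Section~VIII.8]{Fel}, and asymptotic inversion in
\cite[Section~1.5]{BGT}. We follow \cite{BMM} in applying these tools to
the tail of a modulus. The continuity of envelopes is an elementary case
of Berge's maximum theorem \cite{Ber}. Our main step is a statement of
Slutsky type; see \cite{Res} for a topological Slutsky theorem. Its
counterpart for a continuous function on the half-line is Kendall's
theorem; see \cite{BO}. None of these results is invoked below. The
proofs use only basic integration theory and the form of monotone
solutions of Cauchy's equation.

\smallskip

\textit{Organisation and main results.}
Section~\ref{sec:setting} describes the setting and introduces the
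envelopes. Section~\ref{sec:rv} proves Theorem~\ref{thr:main}, which
contains all assertions of \cite[Theorem~3.2.7]{BMM} and dispenses with
the three assumptions listed above. An example shows that the one
remaining assumption, continuity of the scaling, cannot simply be
deleted. Section~\ref{sec:polar}, which is not needed for the main
theorem, applies the envelopes to the polar decomposition.

\section{Scaling, ideals, and test functions}
\label{sec:setting}

\subsubsection*{Scaling and moduli}

Throughout, $\XX$ is an arbitrary topological space. Measures are defined
on its Baire $\sigma$-algebra, the one generated by the continuous real
functions. A \emph{scaling} is a jointly measurable action
$(x,t)\mapsto T_tx$ of the multiplicative group $(0,\infty)$ on $\XX$. It
is called \emph{continuous} if this map is jointly continuous. By a
\emph{modulus} we always mean a continuous function
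$\tau:\XX\to[0,\infty)$ such that $\tau(T_tx)=t\tau(x)$ for all $x$ and
$t$.

\subsubsection*{Ideals}

Fix a family $\sT$ of moduli, enlarged if necessary to be closed under
finite maxima and multiplication by positive constants. It generates the
\emph{ideal}
\begin{displaymath}
  \sX=\big\{A\subset\XX\colon A\subset\{\tau>1\}
  \text{ for some }\tau\in\sT\big\}.
\end{displaymath}
This is Condition~(B$_0$) of \cite{BMM}, in the form in which it enters
the characterisation theorem and its proof. Condition~(B) is the case
where $\sT$ consists of the multiples of one modulus.

\begin{remark}[Semicones]
  Condition~(B) is first phrased in \cite{BMM} using a base
  $(T_{1/n}V)_{n\geq1}$ of the ideal. Here $V$ is open, the sets $T_tV$
  decrease to $\varnothing$ as $t\to\infty$, and
  $V\subset F\subset T_sV$ for a closed $F$ and all $s<1$. If every $T_t$
  is continuous, such an ideal is generated by
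  $\tau(x)=\sup\{t\colon x\in T_tV\}$, with $\sup\varnothing=0$. Indeed,
  $\tau$ is finite and homogeneous, $\{\tau>t\}=\bigcup_{s>t}T_sV$ is
  open, $\{\tau\geq t\}=\bigcap_{s<t}T_sF$ is closed, and
  $\{\tau>1\}\subset V\subset\{\tau\geq1\}$.
\end{remark}

\subsubsection*{Vague convergence}

A \emph{test function} is a bounded continuous $f:\XX\to[0,\infty)$ that
vanishes outside a set from $\sX$. Write $\mu(f)=\int f\diff\mu$. Let
$\mu$ be finite on the Baire sets in $\sX$ and carried by their union.
\emph{Vague convergence} $\mu_t\vto\mu$ means that $\mu_t(f)\to\mu(f)$
for all test functions; allowing functions of either sign gives the same
notion. All limits below are measures of this kind. A limit $\mu$ is
\emph{non-trivial} if $\mu(\tau>1)>0$ for some $\tau\in\sT$.

Given $\tau\in\sT$ and $0<u<v$, define the \emph{ramp}
\begin{displaymath}
  \chi_{u,v}=\min\big\{1,(\tau-u)_+/(v-u)\big\}.
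\end{displaymath}
Ramps are test functions, and
\begin{equation}
  \label{eq:ramp}
  \one_{\tau>v}\leq\chi_{u,v}\leq\one_{\tau>u},\qquad
  \chi_{u,v}\uparrow\one_{\tau>u}\quad\text{as}\; v\downarrow u.
\end{equation}
If $\mu$ and $\mu'$ agree on test functions, then the finite Baire
measures $\chi_{1,v}\mu$ and $\chi_{1,v}\mu'$ agree on bounded continuous
functions and so coincide. By \eqref{eq:ramp}, $\mu=\mu'$ on the Baire
sets in $\sX$. Equality of vague limits is understood in this sense.

\subsubsection*{Envelopes along orbits}

Assume that the scaling is continuous. For a test function $f$ and a
compact interval $I\subset(0,\infty)$, let
\begin{displaymath}
  f_I^-(x)=\min_{s\in I}f(T_sx),\qquad f_I^+(x)=\max_{s\in I}f(T_sx).
\end{displaymath}

\begin{lemma}
  \label{lemma:envelope}
  The functions $f_I^-$ and $f_I^+$ are continuous.
\end{lemma}
\begin{proof}
  Fix $x\in\XX$ and $\eps>0$. The set
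  $\{(y,s)\colon |f(T_sy)-f(T_sx)|<\eps\}$ is open and contains
  $\{x\}\times I$. Since $I$ is compact, this set contains $U\times I$
  for a neighbourhood $U$ of $x$. Then
  $|f_I^\pm(y)-f_I^\pm(x)|\leq\eps$ for all $y\in U$.
\end{proof}

\section{Regularly varying measures}
\label{sec:rv}

\subsubsection*{Definition of regular variation}

For a measure $\nu$ and $t>0$, let $\nu_t(A)=\nu(T_tA)$, so that
$\nu_t(f)=\int f(T_{1/t}x)\,\nu(\mathrm{d}x)$. In \cite{BMM}, this
measure is denoted by $T_{t^{-1}}\nu$.

\begin{definition}
  We call $\nu$ \emph{regularly varying} if $g(t)\nu_t\vto\mu$ as
  $t\to\infty$, where $\mu$ is non-trivial and $g:\R_+\to\R_+$ is
  measurable and tends to infinity. Then $\mu$ is the \emph{tail measure}
  and $g$ is the \emph{normalising function}.
\end{definition}

\subsubsection*{Tail of a modulus}

The next two lemmas are one-dimensional and hold for any scaling. By the
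homogeneity of $\tau$, the function $t\mapsto\nu_t(\chi_{u,v})$ is
non-increasing, and
\begin{equation}
  \label{eq:shift}
  \nu_{st}(\chi_{u,v})=\nu_t(\chi_{su,sv}),\quad s,t>0.
\end{equation}

\begin{lemma}
  \label{lemma:tail}
  Let $\tau\in\sT$, and let $\mu$ be finite on $\sX$ with
  $c=\mu(\tau>1)>0$. Assume that a non-negative function $g$ satisfies
  $g(t)\nu_t(\chi)\to\mu(\chi)$ for all ramps $\chi$ built from $\tau$.
  Then there is an $\alpha>0$ such that, for all $s>0$,
  \begin{displaymath}
    \frac{g(st)}{g(t)}\to s^\alpha,\qquad
    g(t)\nu(\tau>st)\to\mu(\tau>s)=cs^{-\alpha}
    \quad\text{as}\; t\to\infty.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $v>1$. Since $\mu(\chi_{1,v})\in(0,\infty)$, both $g(t)$ and
  $\nu_t(\chi_{1,v})$ are positive and finite for large $t$. By
  \eqref{eq:shift},
  \begin{displaymath}
    \frac{g(t)}{g(st)}
    =\frac{g(t)\nu_t(\chi_{s,sv})}{g(st)\nu_{st}(\chi_{1,v})}
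    \to\frac{\mu(\chi_{s,sv})}{\mu(\chi_{1,v})}.
  \end{displaymath}
  Call the limit $H(s)$. The left-hand side shows that $H$ does not
  depend on $v$ and that $H(ss')=H(s)H(s')$. Letting $v\downarrow1$ gives
  $H(s)=\mu(\tau>s)/c$, which decreases to zero as $s\to\infty$. Hence,
  $H(s)=s^{-\alpha}$ with $\alpha>0$.

  If $u<s<v$, then $\chi_{s,v}\leq\one_{\tau>s}\leq\chi_{u,s}$. By
  \eqref{eq:ramp}, all limit points of $g(t)\nu(\tau>st)$ therefore lie
  in $[cv^{-\alpha},cu^{-\alpha}]$. Now let $u$ and $v$ tend to $s$.
\end{proof}

\begin{lemma}
  \label{lemma:inverse}
  Let $g$ be non-decreasing with $g(st)/g(t)\to s^\alpha$ for all $s>0$,
  where $\alpha>0$. Assume that $a_n\to\infty$ and that, for each $s>1$,
  \begin{equation}
    \label{eq:inverse}
    g(a_n/s)\leq n\leq g(sa_n)\quad\text{for all large}\; n.
  \end{equation}
  Then $g(a_n)/n\to1$, and $a_{m_n}/a_n\to\lambda^{1/\alpha}$ whenever
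  $m_n/n\to\lambda\in(0,\infty)$.
\end{lemma}
\begin{proof}
  By \eqref{eq:inverse}, the limit points of $n/g(a_n)$ lie in
  $[s^{-\alpha},s^\alpha]$ for each $s>1$. This proves the first claim,
  and so $g(a_{m_n})/g(sa_n)\to\lambda s^{-\alpha}$ for all $s>0$. As $g$
  is monotone, eventually $a_{m_n}<sa_n$ if $s^\alpha>\lambda$, and
  $a_{m_n}>sa_n$ if $s^\alpha<\lambda$.
\end{proof}

\subsubsection*{Characterisation of regular variation}

\begin{theorem}
  \label{thr:main}
  Let $\nu$ be a Baire measure on a topological space $\XX$ that carries
  a scaling and an ideal $\sX$ generated by a family $\sT$ of moduli.
  Consider the following statements.
  \begin{enumerate}[(i)]
  \item The measure $\nu$ is regularly varying, with normalising function
    $g$ and tail measure $\mu$.
  \item There are a Baire set $B\in\sX$ and a non-trivial $\mu_b$ such
    that $\nu_t/\nu(T_tB)\vto\mu_b$ as $t\to\infty$.
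  \item There are numbers $0<a_1\leq a_2\leq\cdots$ and a non-trivial
    $\mu_a$ such that $n\nu_{a_n}\vto\mu_a$ as $n\to\infty$.
  \end{enumerate}
  Then (i) and (ii) are equivalent and imply (iii). If the scaling is
  continuous, all three statements are equivalent.

  Under (i), one can take $B=\{\tau>1\}$ for any $\tau\in\sT$ with
  $\mu(\tau>1)>0$, and $1/\nu(T_tB)$ is then a normalising function. The
  limits $\mu$ and $\mu_b$ are proportional, and a suitable choice of
  either $g$ or $B$ makes them equal. A suitable choice of $(a_n)$ gives
  $\mu_a=\mu$. Every sequence in (iii) is regularly varying: for some
  $\alpha>0$, we have $a_{\lfloor\lambda n\rfloor}/a_n\to\lambda^{1/\alpha}$
  for all $\lambda>0$.
\end{theorem}
\begin{proof}
  (i)$\Leftrightarrow$(ii) Each of these statements provides a function
  $g$ and a non-trivial $\mu$ such that $g(t)\nu_t\vto\mu$. Take any
  $\tau\in\sT$ with $c=\mu(\tau>1)>0$, and put
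  $G(t)=\nu(\tau>t)=\nu(T_t\{\tau>1\})$. Lemma~\ref{lemma:tail} gives
  $g(t)G(t)\to c$, whence
  \begin{equation}
    \label{eq:canonical}
    \nu_t/G(t)\vto\mu/c\quad\text{as}\; t\to\infty.
  \end{equation}
  The function $G$ is non-increasing, positive and eventually finite. It
  tends to zero because $\tau$ is finite. Thus, $1/G$ (with $1/\infty=0$)
  is a normalising function, and \eqref{eq:canonical} is an instance of
  both (i) and (ii).

  Since $\sT$ is closed under maxima, the same $\tau$ can be used for any
  two non-trivial limits. They are then proportional by
  \eqref{eq:canonical}. To obtain $\mu=\mu_b$, either multiply $g$ by a
  constant, or replace $\tau$ by $c^{-1/\alpha}\tau$, which turns $c$
  into one by Lemma~\ref{lemma:tail}.

  \smallskip\noindent
  (i)$\Rightarrow$(iii) By \eqref{eq:canonical}, we may assume that
  $g=c/G$, which is finite, non-decreasing and unbounded. The numbers
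  $a_n=\inf\{t\geq1\colon g(t)\geq n\}$ are non-decreasing, tend to
  infinity and satisfy \eqref{eq:inverse}. Lemmas~\ref{lemma:tail}
  and~\ref{lemma:inverse} give $g(a_n)/n\to1$, and so
  $n\nu_{a_n}\vto\mu$.

  \smallskip\noindent
  \textsl{Regular variation of $(a_n)$.} Assume (iii), and build the
  ramps from a $\tau\in\sT$ with $\mu_a(\tau>1)>0$. Then
  $\nu_{a_m}(\chi_{1,2})>0$ for some $m$. If $(a_n)$ were bounded, some
  $u>0$ would satisfy $ua_n\leq a_m$ for all $n$, and
  \begin{displaymath}
    n\nu_{a_n}(\chi_{u,2u})=n\nu_{ua_n}(\chi_{1,2})
    \geq n\nu_{a_m}(\chi_{1,2})\to\infty,
  \end{displaymath}
  contrary to (iii). Hence, $a_n\to\infty$.

  Let $g(t)$ be the number of indices $k$ with $a_k\leq t$. For
  $t\geq a_1$ and $n=g(t)$, we have $a_n\leq t<a_{n+1}$, so every ramp
  $\chi$ satisfies
  \begin{displaymath}
    n\nu_{a_{n+1}}(\chi)\leq g(t)\nu_t(\chi)\leq n\nu_{a_n}(\chi).
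  \end{displaymath}
  Both bounds tend to $\mu_a(\chi)$, and Lemma~\ref{lemma:tail} applies
  to $g$. Condition \eqref{eq:inverse} holds by the definition of $g$. By
  Lemma~\ref{lemma:inverse}, the sequence $(a_n)$ is regularly varying
  and $a_{n+1}/a_n\to1$.

  \smallskip\noindent
  (iii)$\Rightarrow$(i) Assume that the scaling is continuous, and keep
  the function $g$ just defined. Let $f$ be a test function that vanishes
  outside $\{\tau'>1\}$, where $\tau'\in\sT$, and let $I=[q,1]$ with
  $q\in(0,1)$. The envelopes $f_I^\pm$ also vanish outside
  $\{\tau'>1\}$, so they are test functions by
  Lemma~\ref{lemma:envelope}.

  Write $n=g(t)$. Since $a_{n+1}/a_n\to1$, the number $s=a_n/t$ belongs
  to $I$ for all large $t$. The identity $T_{1/t}=T_sT_{1/a_n}$ then
  gives
  \begin{displaymath}
    n\nu_{a_n}(f_I^-)\leq g(t)\nu_t(f)\leq n\nu_{a_n}(f_I^+).
  \end{displaymath}
  By (iii), all limit points of $g(t)\nu_t(f)$ lie between
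  $\mu_a(f_I^-)$ and $\mu_a(f_I^+)$. As $q\uparrow1$, both envelopes
  converge to $f$ pointwise and are dominated by the $\mu_a$-integrable
  function $(\sup f)\one_{\tau'>1}$. Therefore,
  $g(t)\nu_t(f)\to\mu_a(f)$, and (i) holds with $\mu=\mu_a$.
\end{proof}

Measurability of the scaling alone does not suffice for the last
implication, even on a Polish space with a single modulus.

\begin{example}[A discontinuous scaling]
  Let $J:(0,\infty)\to(0,\infty)$ exchange $n$ and $1+1/n$ for every
  integer $n\geq2$ and fix all other points. On $\XX=(0,\infty)^2$,
  consider the measurable scaling
  \begin{displaymath}
    T_t(r,y)=\big(tr,J(J(y)/t)\big)
  \end{displaymath}
  and the ideal generated by $\tau(r,y)=r$. Let
  $\nu=\theta_1\otimes\delta_1$, where
  $\theta_1(\mathrm{d}r)=r^{-2}\diff r$. Then
  $t\nu_t=\theta_1\otimes\delta_{J(t)}$. Since $J(n)\to1$, statement
  (iii) holds with $a_n=n$ and $\mu_a=\nu$.

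  If (i) held, then $t\nu_t$ would converge by \eqref{eq:canonical},
  necessarily to $\nu$. However, the test function
  $f(r,y)=\min\{1,(r-1)_+\}(2-y)_+$ satisfies $\nu(f)>0$, while
  $\nu_t(f)=0$ for $t=n+1/2$, $n\geq2$.
\end{example}

\section{Polar decomposition and regular variation}
\label{sec:polar}

Assume now that the scaling is continuous and that $\sX$ is generated by
one modulus $\tau$. Let $\Sph=\{\tau=1\}$, and let
$\Theta(x)=T_{1/\tau(x)}x\in\Sph$ be the direction of a point $x$ with
$\tau(x)>0$. The map $\Theta$ is continuous and constant along orbits.
For a bounded continuous $h:\Sph\to[0,\infty)$, the products
$\chi_{u,v}\,(h\circ\Theta)$, extended by zero, are test functions. By
\eqref{eq:ramp}, $\one_{\tau>t}\,(h\circ\Theta)$ is Baire measurable, and
we put
\begin{displaymath}
  \sigma_t(h)=\int_{\{\tau>t\}}h(\Theta(x))\,\nu(\mathrm{d}x).
\end{displaymath}
Denote $\theta_\alpha(\mathrm{d}r)=\alpha r^{-\alpha-1}\diff r$ on
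$(0,\infty)$.

For a probability measure, the criterion below says that the modulus has
a regularly varying tail and that the conditional law of the direction
converges weakly. It is proved in \cite[Proposition~3.1]{SZM} for
star-shaped metric spaces. It also forms the equivalence of (i) and (ii)
in \cite[Proposition~3.4.2]{BMM}, where the space is perfectly normal and
the limit is tau-additive.

\begin{theorem}
  \label{thr:polar}
  Let $g:\R_+\to\R_+$ be measurable and tend to infinity. The measure
  $\nu$ is regularly varying with normalising function $g$ if and only if
  there exist $\alpha>0$ and a non-zero finite Baire measure $\sigma$ on
  $\Sph$ such that
  \begin{equation}
    \label{eq:polar}
    g(st)/g(t)\to s^\alpha,\qquad g(t)\sigma_t(h)\to\sigma(h)
    \quad\text{as}\; t\to\infty
  \end{equation}
  for all $s>0$ and all bounded continuous $h\geq0$. The tail measure is
  then the image of $\sigma\otimes\theta_\alpha$ under
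  $(w,r)\mapsto T_rw$.
\end{theorem}
\begin{proof}
  \textsl{Necessity.} Let $\mu$ be the tail measure.
  Lemma~\ref{lemma:tail}, applied to a multiple of $\tau$, gives the
  first limit in \eqref{eq:polar}. It also shows that $\mu(\tau>1)>0$ and
  $\mu(\tau=1)=0$. Place $\one_{\tau>1}\,(h\circ\Theta)$ between the test
  functions $\chi_{1,v}\,(h\circ\Theta)$ and
  $\chi_{u,1}\,(h\circ\Theta)$, and integrate with respect to
  $g(t)\nu_t$. Letting $t\to\infty$ and then $u\uparrow1$,
  $v\downarrow1$ gives the second limit. Here $\sigma$ is the image under
  $\Theta$ of the restriction of $\mu$ to $\{\tau>1\}$.

  \smallskip\noindent
  \textsl{Sufficiency.} Let $\mu$ be the image measure from the
  statement. It is non-trivial and finite on $\sX$, since
  $\mu(\tau>s)=\sigma(\Sph)s^{-\alpha}$. Let $f\leq1$ be a test function
  that vanishes on $\{\tau\leq r_0\}$, where $r_0>0$. For $q>1$, put
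  $r_j=r_0q^j$ and $I_j=[r_j,r_{j+1}]$.

  If $\tau(x)/t\in(r_j,r_{j+1}]$, then
  $f(T_{1/t}x)=f(T_{\tau(x)/t}\Theta(x))$ lies between
  $f^-_{I_j}(\Theta(x))$ and $f^+_{I_j}(\Theta(x))$. By \eqref{eq:polar},
  $g(t)\sigma_{rt}(h)\to r^{-\alpha}\sigma(h)$ for all $r>0$. Hence, for
  each $k$, all limit points of $g(t)\nu_t(f)$ lie between
  \begin{displaymath}
    \sum_{j=0}^{k-1}\theta_\alpha(I_j)\,\sigma(f^-_{I_j})
    \qquad\text{and}\qquad
    \sum_{j=0}^{k-1}\theta_\alpha(I_j)\,\sigma(f^+_{I_j})
    +r_k^{-\alpha}\sigma(\Sph).
  \end{displaymath}
  As $k\to\infty$, these bounds become the
  $\sigma\otimes\theta_\alpha$-integrals of the functions equal to
  $f^\pm_{I_j}(w)$ for $r\in(r_j,r_{j+1}]$. On $\Sph\times(r_0,\infty)$,
  which has finite measure, both functions are at most one and converge
  to $f(T_rw)$ as $q\downarrow1$. Dominated convergence yields
  $g(t)\nu_t(f)\to\mu(f)$.
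\end{proof}

\begin{thebibliography}{99}

\bibitem{BMM} B.~Basrak, N.~Milin\v{c}evi\'c and I.~Molchanov.
  \emph{Foundations of Regular Variation on Topological Spaces}.
  arXiv:2503.00921, 2025.

\bibitem{Ber} C.~Berge. \emph{Topological Spaces}. Oliver and Boyd,
  Edinburgh, 1963.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels.
  \emph{Regular Variation}. Cambridge University Press, Cambridge, 1987.

\bibitem{BO} N.~H. Bingham and A.~J. Ostaszewski. Sequential regular
  variation: extensions of Kendall's theorem. arXiv:1901.07060, 2019.

\bibitem{BHS} M.~Bladt, E.~Hashorva and G.~Shevchenko. Tail measures and
  regular variation. \emph{Electron. J. Probab.}, 27, 2022.
  arXiv:2103.04396.

\bibitem{Fel} W.~Feller. \emph{An Introduction to Probability Theory and
    Its Applications}, Vol.~II, 2nd edition. Wiley, New York, 1971.

\bibitem{HL} H.~Hult and F.~Lindskog. Regular variation for measures on
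  metric spaces. \emph{Publ. Inst. Math. (Beograd) (N.S.)},
  80(94):121--140, 2006.

\bibitem{KS} R.~Kulik and P.~Soulier. \emph{Heavy-Tailed Time Series}.
  Springer, New York, 2020.

\bibitem{LRR} F.~Lindskog, S.~I. Resnick and J.~Roy. Regularly varying
  measures on metric spaces: hidden regular variation and hidden jumps.
  \emph{Probab. Surv.}, 11:270--314, 2014.

\bibitem{Res} P.~Ressel. A topological version of Slutsky's theorem.
  \emph{Proc. Amer. Math. Soc.}, 85:272--274, 1982.

\bibitem{SZM} J.~Segers, Y.~Zhao and T.~Meinguet. Polar decomposition of
  regularly varying time series in star-shaped metric spaces.
  \emph{Extremes}, 20:539--566, 2017.

\end{thebibliography}

\begin{center}
  {\sc List of notation}
\end{center}

\noindent
\begin{tabular}{ll}
  $T_t$ & scaling by $t>0$,\\
  $\tau$, $\sT$, $\sX$ & a modulus, a family of moduli and its ideal,\\
  $\nu_t$ & the measure $A\mapsto\nu(T_tA)$,\\
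  $\vto$ & vague convergence,\\
  $\chi_{u,v}$ & ramp that rises from $0$ at $\tau=u$ to $1$ at $\tau=v$,\\
  $f_I^-(x)$, $f_I^+(x)$ & minimum and maximum of $f(T_sx)$ over $s\in I$,\\
  $\Sph$, $\Theta(x)$ & the set $\{\tau=1\}$ and the direction of $x$,\\
  $\theta_\alpha$ & measure with density $\alpha r^{-\alpha-1}$ on $(0,\infty)$.
\end{tabular}

\end{document}
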